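\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title{An elementary proof of large deviations for the critical points of random branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ancona proved that the critical points of a random branched covering of the Riemann sphere equidistribute outside an event of exponentially small probability. We give a short proof which needs no Bergman kernel asymptotics and no $L^2$-estimates for $\bar\partial$. It rests on the Riemann--Roch theorem, the mean value inequality and Jensen's inequality, and it applies to deviations as small as a constant over the degree.
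\end{abstract}

\section*{Introduction}

Let $\Sigma$ be a closed Riemann surface of genus $g$, and let $\M_d(\Sigma)$ be the space of holomorphic maps $u:\Sigma\to\C\mathbb{P}^1$ of degree $d$. Each of them has $2d+2g-2$ critical points, counted with multiplicity, and so defines a probability measure
$$T_u=\frac{1}{2d+2g-2}\sum_{x\in\Crit(u)}\delta_x .$$
Given a volume form $\omega$ of mass $1$ on $\Sigma$, Ancona \cite{anc} introduced a probability measure $\mu_d$ on $\M_d(\Sigma)$, recalled in Section \ref{proba}, and studied the following problem.
\begin{center}\emph{How unlikely is it for $T_u$ to be far from $\omega$?}\end{center}
Our purpose is to give a simple proof of his main result, \cite[Theorem 0.1]{anc}.

\begin{thm}\label{smooth}
Let $f\in\mathcal{C}^\infty(\Sigma,\R)$. Let $\epsilon_d>0$ be a sequence of order $d^{-a}$ with $a\in[0,1)$ or, more generally, any positive sequence with $d\epsilon_d\to\infty$. There is $C>0$ such that, for all large $d$,
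$$\mu_d\Big\{u\in\M_d(\Sigma),\ \Big|T_u(f)-\int_\Sigma f\omega\Big|\geq\epsilon_d\Big\}\leq\exp(-C\epsilon_d d).$$
\end{thm}

We deduce it from a bound which is uniform in the test function and in the size of the deviation. Here $\Delta$ is the Laplacian, defined by $\Delta f\cdot\omega=2i\partial\bar\partial f$.

\begin{thm}\label{uniform}
There are constants $A$ and $d_0$, depending only on $(\Sigma,\omega)$, such that for every $d\geq d_0$, every non-constant $f\in\mathcal{C}^\infty(\Sigma,\R)$ and every $\epsilon>0$,
$$\mu_d\Big\{u\in\M_d(\Sigma),\ \Big|T_u(f)-\int_\Sigma f\omega\Big|\geq\epsilon\Big\}\leq A\exp\Big(-\frac{2\pi\epsilon d}{\norm{\Delta f}_\infty}\Big).$$
\end{thm}

This gives Theorem \ref{smooth} with $C=\pi/\norm{\Delta f}_\infty$, as soon as $d\epsilon_d\geq C^{-1}\log A$. The dependence of $C$ on $f$ is the one from which the counting and hole estimates of \cite{anc} are derived. In \cite{anc} the hypothesis is written $\epsilon_d=O(d^{-a})$. It cannot be read as an upper bound alone, since the conclusion may fail when $d\epsilon_d$ is a small constant (Remark \ref{range}). Our range of $\epsilon_d$ is thus optimal up to a constant factor. As in the proof in \cite{anc}, the degree is taken large. Any of the finitely many remaining degrees at which the probability is defined and less than $1$ can be included by decreasing $C$.

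\medskip

The critical points of $u$ are the zeros of a Wronskian, and the key point is to bound the $L^1$-norm of the logarithm of its modulus (Proposition \ref{key}). After normalization this modulus is a product $\rho(x)Y(x)$, where $\rho$ is deterministic and the law of $Y(x)$ is universal. Jensen's inequality controls $\log Y$ by the two numbers $\E Y$ and $\E Y^{-1}$. The function $\rho^2$ is the determinant of a $2\times2$ covariance matrix. Its eigenvalues are at most $1+O(1/d)$ by a local computation, and their average is $1+O(1/d)$ by Riemann--Roch. So $\rho$ can be small only on a set of area $O(1/d)$, and subharmonicity then bounds $\log\rho$ in $L^1$.

\medskip

The proof in \cite{anc} starts from the asymptotics of the Bergman kernel and of its derivatives. It establishes separate upper and lower tail estimates for the Wronskian and then, following \cite{szz}, globalizes them by means of annuli, Poisson kernels and nets of points. The closest later work is \cite{ancreal}, on real coverings. Following Gayet and Welschinger \cite{gw}, it replaces the globalization by estimates for all the logarithmic moments of the Wronskian, but it still relies on the asymptotics of peak sections. The present proof needs none of these estimates, and its constants are automatically uniform over the Picard variety.

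Several ideas are borrowed. The use of the Wronskian and its reduction to a Gaussian determinant come from \cite{anc}. The treatment of $Y$ is a variant of the exponential moment argument of \cite{gw} and of Offord's estimate, as presented by Sodin \cite{sodin}. The idea of comparing a sharp local upper bound with a dimension count comes from the work of Berndtsson \cite{bo} and Berman \cite[Section 2]{berman} on the Bergman density. What we add is to apply it to $1$-jets with an error $O(1/d)$, and to observe that this is precise enough to control the logarithm.

\medskip

Section \ref{frame} fixes local coordinates and recalls the measure $\mu_d$. Section \ref{estimates} contains the estimates on the Wronskian. In Section \ref{proofs} we deduce the theorems from the Poincar\'e--Lelong formula.

\section{Framework and the measure $\mu_d$}\label{frame}

In Sections \ref{frame} and \ref{estimates}, all constants, including those implicit in $O(\cdot)$ and in ``$d$ large'', depend only on $(\Sigma,\omega)$.

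\subsection{Line bundles and normal charts}

In a holomorphic coordinate $z$ we write $\omega=\theta\,\dd A$, where $\dd A$ is the Lebesgue measure, so that $\Delta=4\theta^{-1}\partial_z\partial_{\bar z}$. We denote by $B(x,r)$ the balls of the Riemannian metric $\theta|\dd z|^2$, and we give the canonical bundle $K$ the norm $\norm{\dd z}^2=1/\theta$.

Every $L\in\Pic^d(\Sigma)$ is given a Hermitian metric of curvature $d\cdot\omega$. This means that $\Delta\log\norm{\sigma}^2=-4\pi d$ for every local holomorphic frame $\sigma$. Such a metric is obtained by solving a Poisson equation, and it is unique up to a constant factor. We use the usual normal coordinates.

\begin{prop}\label{chart}
There is $r_0>0$ such that every $x\in\Sigma$ is the center of a chart $\{|z|<r_0\}$, carrying a real function $\phi$ with $\phi_{z\bar z}=\pi\theta$, in which
\begin{equation}\label{normal}
\tfrac12\leq\theta\leq2,\qquad\theta=1+O(|z|^2),\qquad\phi=\pi|z|^2+O(|z|^4).
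\end{equation}
On this chart, every $L\in\Pic^d(\Sigma)$ has a holomorphic frame $\sigma$ with $\norm{\sigma}^2=e^{-d\phi}$.
\end{prop}

\begin{proof}
Take a coordinate $\zeta$ centered at $x$, in which $\omega$ has density $\theta_0$, and a local solution of $\Delta\phi=4\pi$. Put $z=c_1\zeta+c_2\zeta^2$, with $c_1=\sqrt{\theta_0(0)}$ and $2c_1c_2=\partial_\zeta\theta_0(0)$. Then $|\dd z/\dd\zeta|^2=\theta_0+O(|\zeta|^2)$, that is, $\theta=1+O(|z|^2)$. As $\phi_{z\bar z}=\pi\theta$, the Taylor polynomial of order $3$ of $\phi$ is $\pi|z|^2$ plus a harmonic polynomial, which we subtract from $\phi$. The radius and the bounds are uniform in $x$, because the initial data can be taken, up to translation, from a finite atlas. Finally, if $\sigma_0$ is any holomorphic frame on the chart, then $\log\norm{\sigma_0}^2+d\phi$ is harmonic. We write it as $2\,\mathrm{Re}\,F$ with $F$ holomorphic and set $\sigma=e^{-F}\sigma_0$.
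\end{proof}

If $s=p\sigma$ is a holomorphic section of $L$, its Chern derivative is $\nabla s=(p'-d\,\phi_zp)\,\sigma\otimes\dd z$. Differentiating $\norm{s}^2=|p|^2e^{-d\phi}$ gives
\begin{equation}\label{bochner}
\tfrac14\Delta\norm{s}^2=\norm{\nabla s}^2-\pi d\norm{s}^2,\qquad\text{hence}\qquad\int_\Sigma\norm{\nabla s}^2\omega=\pi d\int_\Sigma\norm{s}^2\omega
\end{equation}
for every $s\in H^0(\Sigma,L)$.

\subsection{Probability on $\M_d(\Sigma)$}\label{proba}

Let $d\geq2g+2$ and $L\in\Pic^d(\Sigma)$. By Riemann--Roch, $H^0(\Sigma,L)$ has dimension $N=d+1-g$ and has no base point. We equip it with the norm $\norm{s}_{L^2}^2=\int_\Sigma\norm{s}^2\omega$ and fix an orthonormal basis $s_1,\dots,s_N$. Let $\alpha$ and $\beta$ be random sections whose coordinates in this basis are independent standard complex Gaussians, of density $\pi^{-1}e^{-|z|^2}$. Almost surely $\beta$ vanishes at none of the finitely many zeros of $\alpha$, so that $u=[\alpha:\beta]$ belongs to $\M_d(\Sigma)$. Let $\mu_L$ be the law of $u$.

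The measure $\mu_d$ is the average of the $\mu_L$ for the Haar probability measure on $\Pic^d(\Sigma)$. This is the definition of \cite{anc}: by unitary invariance, the class of $(\alpha,\beta)$ in $\mathbb{P}(H^0(\Sigma,L)^2)$ is distributed according to the normalized Fubini--Study volume.

\section{Critical points and estimates for the Wronskian}\label{estimates}

In this section $d$ is large, $L\in\Pic^d(\Sigma)$ is arbitrary, and $\E$ is the expectation over $(\alpha,\beta)$.

\subsection{Wronskian and $1$-jets}

The Wronskian $W_{\alpha\beta}=\alpha\otimes\nabla\beta-\beta\otimes\nabla\alpha$ is a holomorphic section of $L^2\otimes K$. If $\alpha=p\sigma$ and $\beta=q\sigma$, it equals $(pq'-qp')\,\sigma^2\otimes\dd z$. Since $u$ is locally given by $q/p$ or by $p/q$, the zeros of $W_{\alpha\beta}$ are the critical points of $u$, with the same multiplicities.

For $x\in\Sigma$, identify $L_x$ and $K_x$ isometrically with $\C$ and define
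$$J_x:H^0(\Sigma,L)\to\C^2,\qquad J_xs=\Big(\frac{s(x)}{\sqrt d},\ \frac{\nabla s(x)}{\sqrt\pi\,d}\Big).$$
We shall study the normalized modulus
$$w(x)=\frac{\norm{W_{\alpha\beta}(x)}}{\sqrt{\pi d^3}}=\big|\det(J_x\alpha,J_x\beta)\big|.$$
The Gaussian vectors $J_x\alpha$ and $J_x\beta$ are independent, with covariance matrix $J_xJ_x^*$. Let $\lambda_1(x)\geq\lambda_2(x)\geq0$ be the eigenvalues of this matrix, and let $\rho=\sqrt{\lambda_1\lambda_2}$. By (\ref{bochner}) and by the Cauchy--Binet formula respectively,
\begin{equation}\label{tracedet}
\int_\Sigma(\lambda_1+\lambda_2)\,\omega=\sum_{i=1}^N\int_\Sigma|J_xs_i|^2\omega=\frac{2N}{d},
\qquad\qquad
\rho^2=\frac{1}{\pi d^3}\sum_{i<j}\norm{W_{s_is_j}}^2 .
\end{equation}

\subsection{An exponential moment estimate}

The theorems will follow from the next statement.

\begin{prop}\label{key}
We have $\displaystyle\E\exp\Big(\int_\Sigma|\log w|\,\omega\Big)=O(1)$.
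\end{prop}

Its proof uses two deterministic bounds, the first from above and the second from below.

\begin{prop}\label{above}
There is $C_1>0$ such that $\lambda_1\leq1+C_1/d$ on $\Sigma$.
\end{prop}

\begin{proof}
We work in the normal chart centered at $x$. If $c\geq r_0^{-2}$ exceeds the implicit constants in (\ref{normal}), the radial function
$$k(z)=e^{-\pi d|z|^2}\max\big(0,\ 1-c|z|^2-cd|z|^4\big)$$
is supported in the chart and satisfies $k\leq e^{-d\phi}\theta$. Put
$$I_j=\int_\C|z|^{2j}e^{-\pi d|z|^2}\dd A=\frac{j!}{\pi^jd^{j+1}}.$$
For $j=0,1$ we have $\int|z|^{2j}k\,\dd A\geq I_j-cI_{j+1}-cdI_{j+2}=(1-O(1/d))I_j$. Now let $s=p\sigma\in H^0(\Sigma,L)$. By (\ref{normal}), $|J_xs|^2=I_0|p(0)|^2+I_1|p'(0)|^2$. The powers of $z$ are orthogonal for a radial weight, so
$$\norm{s}_{L^2}^2\geq\int|p|^2k\,\dd A\geq|p(0)|^2\int k\,\dd A+|p'(0)|^2\int|z|^2k\,\dd A\geq\big(1-O(1/d)\big)|J_xs|^2 .$$
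This is the result, as $\lambda_1(x)$ is the square of the operator norm of $J_x$.
\end{proof}

\begin{prop}\label{below}
We have $\displaystyle\int_\Sigma|\log\rho|\,\omega=O(1)$.
\end{prop}

\begin{proof}
Let $G=\{\lambda_2\geq1/2\}\subset\Sigma$, and define $r>0$ by $r^2=4(C_1+g)/d$.

\smallskip
\textbf{Step 1:} \emph{$G$ fills a fixed proportion of every ball of radius $r$.} By Proposition \ref{above}, the function $2+2C_1/d-\lambda_1-\lambda_2$ is non-negative, and it exceeds $1/2$ outside $G$. By (\ref{tracedet}) and $N=d+1-g$, its integral is at most $2(C_1+g)/d$. Hence $\Vol(\Sigma\setminus G)\leq r^2$. The area of $B(x,r)$ is equivalent to $\pi r^2$ as $r\to0$, uniformly in $x$, so for $d$ large
\begin{equation}\label{dense}
\Vol\big(G\cap B(x,r)\big)\geq r^2\qquad\text{for every }x\in\Sigma.
\end{equation}

\textbf{Step 2:} \emph{the mean value inequality at the points of $G$.} Put $v=\log(2/\rho)$. Then $v\geq0$ on $\Sigma$ by Proposition \ref{above}, and $v\leq\log4$ on $G$. Take the normal chart centered at a point $y\in G$ and write $s_i=p_i\sigma$. By (\ref{tracedet}), the function
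$$-v+d\phi+\tfrac12\log\theta=\tfrac12\log\sum_{i<j}|p_ip_j'-p_jp_i'|^2+\text{constant}$$
is subharmonic. On the disc $\{|z|<2r\}$ we have $d\phi+\frac12\log\theta=O(1)$, because $d\cdot r^2$ is constant. The mean of $v$ on this disc is therefore at most $v(y)+O(1)=O(1)$. Since $\frac12\leq\theta\leq2$, the disc contains $B(y,r)$, and we get $\int_{B(y,r)}v\,\omega=O(r^2)$. Now (\ref{dense}) and Fubini's theorem give
$$r^2\int_\Sigma v\,\omega\leq\int_{x\in\Sigma}v(x)\,\Vol\big(G\cap B(x,r)\big)\,\omega=\int_{y\in G}\Big(\int_{B(y,r)}v\,\omega\Big)\omega=O(r^2).$$
As $|\log\rho|\leq v+\log2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Proposition \ref{below}, $\rho(x)>0$ for almost every $x$. At such a point put $Y(x)=w(x)/\rho(x)$. Then $Y(x)=|\det(a,b)|$, where $a=(J_xJ_x^*)^{-1/2}J_x\alpha$ and $b=(J_xJ_x^*)^{-1/2}J_x\beta$ are independent standard Gaussian vectors of $\C^2$. Given $a$, the variable $\det(a,b)$ is a complex Gaussian of variance $|a|^2$. So, for $t=\pm1$,
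$$\E\,Y(x)^t=\Gamma(1+\tfrac t2)\,\E|a|^t=\Gamma(1+\tfrac t2)\,\Gamma(2+\tfrac t2).$$
Since $\omega$ has mass $1$ and $e^{|\log Y|}\leq Y+Y^{-1}$, Jensen's inequality and Fubini's theorem yield
$$\E\exp\Big(\int_\Sigma|\log Y|\,\omega\Big)\leq\int_\Sigma\E\big(Y+Y^{-1}\big)\,\omega=\frac{3\pi}{8}+\frac\pi2 .$$
We conclude by $|\log w|\leq|\log Y|+|\log\rho|$ and Proposition \ref{below}.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

Fix a smooth real function $\kappa$ on $\Sigma$ such that the norm $e^\kappa\norm{\cdot}$ on $K$ has curvature $(2g-2)\omega$. It depends only on $(\Sigma,\omega)$.

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $d$ be large, $L\in\Pic^d(\Sigma)$ and $m=2d+2g-2\geq d$. The norm $e^\kappa\norm{\cdot}$ on $L^2\otimes K$ has curvature $m\omega$. The Poincar\'e--Lelong formula for the section $W_{\alpha\beta}/\sqrt{\pi d^3}$ thus reads
\begin{equation}\label{PL}
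T_u(f)-\int_\Sigma f\omega=\frac{1}{2\pi m}\int_\Sigma(\log w+\kappa)\,\Delta f\,\omega .
\end{equation}
Put $X=\int_\Sigma(|\log w|+|\kappa|)\,\omega$. By Proposition \ref{key}, $\E e^X\leq A$ for a constant $A$ depending only on $(\Sigma,\omega)$. By (\ref{PL}) and Markov's inequality,
$$\mu_L\Big\{\Big|T_u(f)-\int_\Sigma f\omega\Big|\geq\epsilon\Big\}\leq\mathrm{Prob}\Big\{X\geq\frac{2\pi\epsilon d}{\norm{\Delta f}_\infty}\Big\}\leq A\exp\Big(-\frac{2\pi\epsilon d}{\norm{\Delta f}_\infty}\Big).$$
It remains to average over $L\in\Pic^d(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
If $f$ is constant, the event is empty. Otherwise put $C=\pi/\norm{\Delta f}_\infty$. Theorem \ref{uniform} bounds the probability by $Ae^{-2C\epsilon_dd}$, which is at most $e^{-C\epsilon_dd}$ once $C\epsilon_dd\geq\log A$.
\end{proof}

The last remark is not used in the proofs. It shows that a lower bound on $d\epsilon_d$ is necessary.

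\begin{oss}\label{range}
Take $\Sigma=\C\mathbb{P}^1$ and a form $\omega$ whose metric has non-constant curvature. Then $\kappa$ is not constant, and $\ell=\frac1{2\pi}\int_\Sigma\kappa\,\Delta\kappa\,\omega$ is negative. For $f=\kappa$, we claim that $m\big(T_u(f)-\int_\Sigma f\omega\big)\to\ell$ in probability. By (\ref{PL}), we must check that the contributions of $\log\rho$ and $\log Y$ tend to $0$.

By \cite[Theorem 1]{zel}, the function $b_d=\frac1d\sum_i\norm{s_i}^2$ tends to $1$ in $\mathcal{C}^2$. By (\ref{bochner}), $\lambda_1+\lambda_2=2b_d+\Delta b_d/(4\pi d)\to2$. With Proposition \ref{above}, this shows that $\lambda_1$, $\lambda_2$ and $\rho$ tend uniformly to $1$.

Next, (\ref{bochner}) gives $\int_\Sigma J_x^*J_x\,\omega=\frac2d\,\mathrm{Id}$. The squared Hilbert--Schmidt norm of $J_xJ_y^*$ therefore has integral $4N/d^2\to0$ over $\Sigma^2$. So the covariance matrix of $(J_x\alpha,J_y\alpha)$ tends to the identity in measure on $\Sigma^2$. As $\log Y(x)$ has a fixed law with finite moments of all orders, $\mathrm{Cov}(\log Y(x),\log Y(y))$ is bounded and tends to $0$ in measure. Hence the variance of the centered variable $\int_\Sigma\log Y\,\Delta f\,\omega$ tends to $0$, which proves the claim.

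For $\epsilon_d=|\ell|/(4d)$, the probability in Theorem \ref{smooth} thus tends to $1$, whereas $\exp(-C\epsilon_dd)$ is a constant smaller than $1$.
\end{oss}

\end{document}
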